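# Longest Paths with Prescribed Ends in Semicomplete Digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every tournament has a Hamiltonian path, but long paths are much harder to find once both ends are prescribed. Bang-Jensen, Manoussakis and Thomassen showed in 1992 how to decide in polynomial time whether a semicomplete digraph has a Hamiltonian path from $x$ to $y$. It has long been conjectured that a *longest* path from $x$ to $y$ can also be found in polynomial time. We prove this conjecture together with two extensions:

1. A longest $x$–$y$ path in a semicomplete digraph can be computed in polynomial time.
2. For $k$ prescribed pairs of ends, disjoint paths that cover as many vertices as possible can be computed in time $f(k)\cdot n^{O(1)}$.
3. Finding a longest cycle in a digraph is fixed-parameter tractable in the number of vertices whose deletion makes the digraph semicomplete. In particular, finding a Hamiltonian cycle through $k$ prescribed arcs of a semicomplete digraph is fixed-parameter tractable in $k$.

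The main step is a reduction rule for digraphs of large rank-width. It identifies a vertex that can be taken out of a solution, or put into one, without losing any other vertex.

## 1 Introduction

Finding long paths and cycles is NP-hard in general digraphs, and so is connecting two pairs of vertices by disjoint paths [9]. Tournaments, and more generally *semicomplete* digraphs (where any two vertices are joined by at least one arc), are the classical setting in which such tasks become manageable. Each of them has a Hamiltonian path, and each strongly connected one has a Hamiltonian cycle [5]. These facts settle the search for a longest path or cycle as long as we do not care where it runs. This paper concerns paths whose ends are both prescribed.

Strong connectivity is then no longer enough. Take a path $v_1\dots v_n$, direct all other arcs between its vertices backwards, and add a vertex $u$ with arcs to $v_1,\dots,v_j$ and from $v_{j+1},\dots,v_n$, where $1\le j<n$. This tournament is strongly connected, yet no $v_1$–$v_n$ path contains $u$. In general, an algorithm has to decide which vertices to give up.

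Thomassen [17] found sufficient conditions for a Hamiltonian $x$–$y$ path in a semicomplete digraph. Building on these, Bang-Jensen, Manoussakis and Thomassen [3] decided the existence of such a path in polynomial time. The monograph of Bang-Jensen and Gutin [2, Chapter 7] records two conjectures that go further: a longest $x$–$y$ path can be found in polynomial time, and so can a Hamiltonian cycle through any fixed number of prescribed arcs. Paths with prescribed ends were recently revisited, also from the parameterized viewpoint, by Bai, Yan and Zhou [1]. We know of no published proof of either conjecture. We treat both through the second of the following problems.

> **Longest Prescribed Path**
> **Input:** A semicomplete digraph $D$ and distinct vertices $x,y$.
> **Task:** Find a longest $x$–$y$ path, or report that there is none.

> **Longest Linkage**
> **Input:** A semicomplete digraph $D$ and distinct vertices $s_1,t_1,\dots,s_k,t_k$.
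> **Task:** Find disjoint paths $P_1,\dots,P_k$, with $P_i$ from $s_i$ to $t_i$, that cover as many vertices as possible, or report that there are none.

The mere existence of such paths can be decided in polynomial time for $k=2$ [4] and for every fixed $k$ [6]. It is NP-complete when $k$ is part of the input [11]. The existence arguments shorten paths and discard the skipped vertices, which is exactly what the covering objective forbids.

### 1.1 Contributions

We show that Longest Linkage is fixed-parameter tractable in $k$. Both conjectures follow; Table 1 gives an overview.

Our approach has parallels in the treatment of routed commodities by Ganian, Hoang and Wietheger [10]. They shortcut solution paths between vertices of the same type, and they use a Ramsey-type argument to find *enclosed* vertices, whose work can be passed to spare vertices around them. We borrow their term *enclosed*. The difficulty here is that every vertex freed by a rerouting must be covered again.

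Section 3 supplies three rerouting tools. They let us find disjoint connections, keep the uncovered vertices strongly connected, and absorb those vertices into a path.

In Section 4 we find enclosed vertices inside any large set that cannot be split by a cut of small rank. If a solution visits one of two enclosed vertices $b,b'$, it can be extended to visit both, and it can then be rearranged to omit just $b$. So we may delete $b$ and let $b'$ count for both. Pathwidth could not replace rank here: Fomin and Pilipczuk [8] gave tournaments of large pathwidth in which every vertex is needed to connect two pairs, and suggested looking for another width measure.

Section 5 handles the remaining instances, which have small rank-width. Shortcuts between vertices of the same type show that a solution needs to cross a given cut only a bounded number of times. This leads to a finite-state dynamic program.

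| Problem | Closest earlier result | This paper | Reference |
|---|---|---|---|
| Longest Prescribed Path | Hamiltonian case is polynomial [3] | polynomial | Cor. 17 |
| Longest Linkage | existence is polynomial for fixed $k$ [6] | FPT in $k$ | Thm. 16 |
| Hamiltonian cycle through $k$ given arcs | polynomial for $k=1$ [3] | FPT in $k$ | Cor. 18 |
| Longest cycle, $p$ vertices away from semicomplete | polynomial for $p=0$ [5] | FPT in $p$ | Cor. 18 |

*Table 1: Summary of the results.*

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$.

### 2.1 Graph Terminology

Digraphs have no loops or parallel arcs. Two opposite arcs are allowed and form a cycle. We write $u\to v$ for an arc, $N^+(X)$ for the set of vertices with an in-neighbour in $X$, and $N^-(X)$ for the set of vertices with an out-neighbour in $X$. An *$S$–$T$ path* starts in $S$ and ends in $T$; it may consist of one vertex. *Disjoint* means vertex-disjoint, and *strong* means strongly connected. A sequence $v_1,\dots,v_r$ of distinct vertices is *transitive* if $v_a\to v_b$ whenever $a<b$.

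**Fact 1.** *The following hold in a semicomplete digraph.*

- (a) *If each vertex of a set $Y$ has at most $d$ out-neighbours in $Y$, then $|Y|\le 2d+1$.*
- (b) *Any $2^{r-1}$ vertices contain a transitive sequence of length $r$.*
- (c) *A strong induced subdigraph with at least two vertices has a Hamiltonian cycle [5].*
- (d) *Two disjoint paths can be merged into one path on the union of their vertex sets, starting at one of their first vertices and ending at one of their last vertices.*

Part (a) follows by counting arcs, and (b) is the standard Ramsey-type bound for tournaments. For (d), repeatedly remove and output one of the two current first vertices that has an arc to the other. When one path is exhausted, output the rest of the other.

### 2.2 Parameterized Complexity

A problem is *fixed-parameter tractable* (FPT) in a parameter $k$ if it can be solved in time $f(k)\cdot n^{O(1)}$ for a computable function $f$. Throughout, $n$ is the number of vertices.

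### 2.3 Cut-Rank and Decompositions

Let $D$ be semicomplete with vertex set $V$. Following Kanté and Rao [12], define a matrix $M$ over $\mathrm{GF}(4)=\{0,1,\alpha,\alpha^2\}$ with zero diagonal. Put $M_{uv}=1$ if both arcs between $u$ and $v$ exist, $M_{uv}=\alpha$ if only $u\to v$, and $M_{uv}=\alpha^2$ if only $v\to u$. The *cut-rank* of $X\subseteq V$ is
$$\rho(X)=\operatorname{rank}M[X,V\setminus X].$$
This function is submodular and satisfies $\rho(X)=\rho(V\setminus X)$ [12]. Reversing all arcs applies a field automorphism to $M$ and so preserves $\rho$.

A vertex $v\notin R$ is *mixed on $R$* if it has both an in-neighbour and an out-neighbour in $R$.

**Observation 2.** (a) *If at most $z$ vertices outside $R$ are mixed on $R$, then $\rho(R)\le z+1$.* (b) *The matrix $M[X,V\setminus X]$ has at most $3^{\rho(X)}$ distinct rows.*

Indeed, a vertex that is not mixed on $R$ gives a constant column. A row is determined by its entries in a column basis, and these entries are nonzero.

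A *decomposition* is a rooted binary tree whose nodes are nonempty subsets of $V$. Its root is $V$, its leaves are singletons, and every other node is the disjoint union of its two children. Its *width* is the largest cut-rank of a node. A set $K$ is *well-linked* if
$$\rho(X)\ge\min\{|K\cap X|,\ |K\setminus X|\}\qquad\text{for all }X\subseteq V.$$
The next lemma is due to Oum and Seymour [13]. We include the argument because we need the well-linked set as an output.

**Lemma 3.** *Given $D$ and $w\ge1$, one can find a decomposition of width at most $w$ or a well-linked set of size $w$ in time $2^w n^{O(1)}$.*

*Proof.* Starting from $V$, we split sets $X$ with $|X|\ge2$ and $\rho(X)\le w$. If $\rho(X)<w$, we split off any single vertex; both parts have cut-rank at most $w$.

Otherwise choose $K\subseteq V\setminus X$ such that $M[X,K]$ consists of $w$ independent columns. For each $K_1\subseteq K$, minimize $\rho(Y)$ subject to $Y\cap K=K_1$ by submodular minimization [16]. Either $K$ turns out to be well-linked, or we find $Y$ with $\rho(Y)<\min\{|K\cap Y|,|K\setminus Y|\}$. In the latter case $\rho(X\cup Y)\ge|K\setminus Y|>\rho(Y)$, so submodularity gives $\rho(X\cap Y)<w$. The same argument for $V\setminus Y$ gives $\rho(X\setminus Y)<w$. Neither of these two sets equals $X$, so they split $X$. ∎

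### 2.4 Problem-Specific Definitions

The vertices $s_i,t_i$ are the *terminals*. A *linkage* is a tuple of disjoint paths $P_1,\dots,P_k$ with $P_i$ from $s_i$ to $t_i$.

To record deleted vertices, we give each vertex $v$ a positive integer *multiplicity* $\omega(v)$, initially $1$. The sum of all multiplicities never changes. The *value* of a linkage is the sum of the multiplicities of its vertices. We write $\operatorname{opt}(D,\omega)$ for the largest value, or $-\infty$ if there is no linkage.

## 3 Three Rerouting Tools

The first tool is a polynomial variant of a linkage theorem of Thomassen [18], under a stronger hypothesis. Its use of degrees is in the spirit of [14, 15, 19].

**Lemma 4.** *Let $S_1,\dots,S_r,T_1,\dots,T_r$ be vertex sets of a semicomplete digraph $D$. Suppose that for all $i,j$ there are $125r^2$ disjoint $S_i$–$T_j$ paths. Then there are disjoint paths $Q_1,\dots,Q_r$ such that $Q_i$ is an $S_i$–$T_i$ path.*

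*Proof.* Let $\mu=r(4r+1)$, so that $25\mu\le125r^2$. Fix a spanning tournament of $D$. Degrees and neighbourhoods in this proof refer to it.

Let $A_i$ consist of $12\mu$ vertices of $S_i$ of largest out-degree. Choose $i_0$ so that the smallest out-degree in $A_{i_0}$ is as small as possible. Then no vertex of $S_{i_0}\setminus A_{i_0}$ has larger out-degree than any vertex of any $A_i$. Define $B_j\subseteq T_j$ and $j_0$ in the same way, using in-degrees. Among $25\mu$ disjoint $S_{i_0}$–$T_{j_0}$ paths of $D$, at least $\mu$ neither start in $A_{i_0}$ nor end in $B_{j_0}$. Divide $\mu$ of these into $r$ groups of $4r+1$ paths.

We go through these paths in turn. For a path $L$ in group $i$, we choose a set $J(L)$ of at most four vertices, disjoint from the sets chosen earlier, such that $V(L)\cup J(L)$ contains an $S_i$–$T_i$ path.

Let $u$ be the first vertex of $L$. Obtain $A$ from $A_i$ by removing $u$ and the fewer than $4\mu$ vertices chosen so far; thus $|A|\ge8\mu$. If some $a\in A$ has an arc to $u$, put $a$ into $J(L)$. Otherwise $A\subseteq N^+(u)$. Take $a\in A$ with at least $(|A|-1)/2$ in-neighbours in $A$. These in-neighbours and $a$ itself lie in $N^+(u)\setminus N^+(a)$. Since the out-degree of $a$ is at least that of $u$,
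$$|N^+(a)\setminus N^+(u)|\ \ge\ |N^+(u)\setminus N^+(a)|\ >\ 4\mu .$$
So some vertex $v$ not chosen before satisfies $a\to v\to u$, and we put $a$ and $v$ into $J(L)$. Symmetrically, at most two further vertices connect the last vertex of $L$ to $B_i$.

Now pick one path $L_i$ from each group, uniformly and independently. The set $J(L_i)$ meets at most four of the $\mu$ paths. It therefore meets some $L_j$ with $j\ne i$ with probability at most $4/(4r+1)$. By the union bound, for some choice the sets $V(L_i)\cup J(L_i)$ are pairwise disjoint. ∎

The second tool lets us choose connections that leave the remaining vertices strongly connected.

**Lemma 5.** *Let $D$ be strong and semicomplete. Let $O_1,O_2,O_3$ be cycles that pairwise share exactly the vertex $h$, and let $Q_j\subseteq V(O_j)\setminus\{h\}$. Then $D-Q_j$ is strong for some $j$.*

*Proof.* Let $A_j$ be the set of vertices of $D-Q_j$ that cannot reach $h$ in $D-Q_j$. Then $N^+(A_j)\subseteq A_j\cup Q_j$. For $l\ne j$ the cycle $O_l$ lies in $D-Q_j$, so $A_j\cap Q_l=\emptyset$. Consequently,
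$$N^+(A_j\cap A_l)\subseteq(A_j\cup Q_j)\cap(A_l\cup Q_l)=A_j\cap A_l .$$
As $D$ is strong and $h\notin A_j$, this forces $A_j\cap A_l=\emptyset$. Hence there is no arc between $A_j$ and $A_l$ in either direction, and one of these sets is empty.

So for at most one $j$ does some vertex of $D-Q_j$ fail to reach $h$. Symmetrically, for at most one $j$ does some vertex fail to be reached from $h$. A remaining index is as required. ∎

The third tool absorbs a strong set into a transitive sequence. It is related to Thomassen's criterion for Hamiltonian paths in terms of three internally disjoint paths [17].

**Lemma 6.** *Let $v_0,\dots,v_6$ be a transitive sequence in a semicomplete digraph $D$. Let $H$ contain $v_0$ and $v_6$ but none of $v_1,\dots,v_5$, and suppose that $D[H]$ is strong. Then some $v_1$–$v_5$ path has vertex set $H\cup\{v_1,\dots,v_5\}$.*

*Proof.* Fix a Hamiltonian cycle of $D[H]$, and write $u^-$ for the predecessor of $u$ on it. Suppose that $v_a\to u$ and $u^-\to v_b$ for some $u\in H$ and some $(a,b)\in\{(2,3),(3,2),(3,4),(4,2)\}$. Let $L$ be the path along the cycle from $u$ to $u^-$. In the four cases, respectively, we can take
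$$v_1v_2Lv_3v_4v_5,\qquad v_1v_3Lv_2v_4v_5,\qquad v_1v_2v_3Lv_4v_5,\qquad v_1v_3v_4Lv_2v_5 .$$

Otherwise, for each of the four pairs, $v_a\to u$ implies that $u^-$ has no arc to $v_b$, and hence that $v_b\to u^-$. Let $v_2\to u$. Applying $(2,3)$ and $(3,2)$ shows that the vertex two steps before $u$ is an out-neighbour, but not an in-neighbour, of $v_2$. Applying $(2,3)$, $(3,4)$ and $(4,2)$ shows the same for the vertex three steps before $u$.

Start from $u=v_6$. Every integer $t\ge2$ is a sum of twos and threes, so $v_2$ has no in-neighbour in $H$. This contradicts $v_0\to v_2$. ∎

## 4 Reducing Instances with a Large Well-Linked Set

Fix an instance with $k\ge1$ pairs, and put
$$r=6k+6,\qquad m=8k+1,\qquad c=126r^2,\qquad z=2km+6c+2,$$
$$\theta=z+m+1,\qquad d=\theta(\theta+1),\qquad w=5d .$$
Thus $w=O(k^4)$ and $w>9(z+1)$. Throughout this section, $K$ is a well-linked set of size $w$. A *symmetric* definition or argument is obtained by reversing all arcs and exchanging $s_i$ with $t_i$.

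### 4.1 Enclosed Vertices

We want a vertex of $K$ whose neighbours all have many other ways to enter or leave $K$. The auxiliary relation below is adapted from the irrelevant-vertex argument of Fomin and Pilipczuk [8] for arc-disjoint paths.

Call a vertex *out-poor* if it has fewer than $\theta$ out-neighbours in $K$. For $b\in K$, let $X_b$ be the set of out-poor in-neighbours of $b$. For distinct $b,b'\in K$, write $b\Rightarrow b'$ if every vertex of $X_b$ belongs to $X_{b'}$ or has an out-neighbour in $X_{b'}$.

**Definition 7.** A vertex $b\in K$ is *out-enclosed* if it is not out-poor and $b\Rightarrow b'$ holds for more than $d$ vertices $b'$. *In-enclosed* is defined symmetrically. A vertex is *enclosed* if it is out-enclosed, in-enclosed and not a terminal.

**Lemma 8.** *Two enclosed vertices exist and can be found in polynomial time.*

*Proof.* Suppose $b\Rightarrow b'$ fails. Then some $x\in X_b\setminus X_{b'}$ has no out-neighbour in $X_{b'}$. Every vertex of $X_{b'}$ then has an arc to $x$, so $b'\Rightarrow b$. Thus $\Rightarrow$ defines a semicomplete digraph on $K$.

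By Fact 1(a), at most $(2\theta-1)+(2d+1)$ vertices of $K$ are not out-enclosed. The same bound holds for in-enclosure. At least $w-4\theta-4d-2k\ge2$ vertices are therefore enclosed, and the definition can be checked directly. ∎

### 4.2 Trimming a Linkage

We next fix more and more of a given linkage, working inwards from the terminals, until all remaining ends are well connected to $K$. This process is used only in the analysis.

Let $W\subseteq V$. An *out-pocket* of $W$ is a pair $(A,Z)$ of disjoint subsets of $W$ such that
$$|Z|\le c,\qquad |A\cap K|\le w/3,\qquad N^+(A)\cap W\subseteq A\cup Z .$$
A vertex $v\in W$ is *out-weak* if $N^+(v)\cap W\subseteq A\cup Z$ for some out-pocket $(A,Z)$. In-pockets and in-weak vertices are defined symmetrically. A vertex of $W$ is *solid* if it is neither out-weak nor in-weak. Pockets restrict to subsets of $W$, so the set of solid vertices can only shrink when $W$ shrinks.

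Let $C(W)$ be the set of vertices that, within $D[W]$, can both reach a solid vertex and be reached from one. It contains all solid vertices.

Given a linkage, divide each $P_i$ into a prefix $F_i$, a possibly empty inner part $I_i$, and a suffix $G_i$. Initially $F_i$ is just $s_i$ and $G_i$ is just $t_i$. At all times, $W$ denotes the set of vertices of $D$ outside all prefixes and suffixes. As long as possible, apply one of the following steps to an index $i$ with $I_i\ne\emptyset$.

- If $N^+(F_i)$ contains fewer than $m$ solid vertices, or the first vertex of $I_i$ is not in $C(W)$, move that vertex to $F_i$.
- If $N^-(G_i)$ contains fewer than $m$ solid vertices, or the last vertex of $I_i$ is not in $C(W)$, move that vertex to $G_i$.

The next three lemmas hold at every moment of this process. The first says that trimming uses up very little of $K$.

**Lemma 9.** *There is a set $R$ of solid vertices such that at most $z$ vertices outside $R$ are mixed on $R$, and $|K\setminus R|\le z+1$.*

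*Proof.* Let $(A^+,Z^+)$ be an out-pocket with $|A^+|$ maximum. Let $E^+$ be the set of out-weak vertices outside $A^+\cup Z^+$. Consider $v\in E^+$ with a witnessing pocket $(A,Z)$. No vertex of $A^+$ has an arc to $v$, so
$$A^+\subseteq N^+(v)\cap W\subseteq A\cup Z .$$
Hence $v$ has at most $|A|+|Z|-|A^+|\le c$ out-neighbours in $W\setminus A^+$. Fact 1(a) gives $|E^+|\le2c+1$. Define $A^-,Z^-,E^-$ symmetrically.

For each $i$, let $x_i$ be the last vertex that was moved to $F_i$ at a time when $N^+(F_i)$ contained fewer than $m$ solid vertices. If there is none, let $x_i=s_i$. The vertices before $x_i$ together still have fewer than $m$ solid out-neighbours. Each vertex of $F_i$ after $x_i$ was outside $C(W)$ when it was moved, so it is not mixed on the current set of solid vertices.

Let $Z_0$ consist of:

- the sets $Z^+,E^+,Z^-,E^-$;
- each $x_i$, together with the solid out-neighbours of the vertices before it;
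- the symmetric vertices for the suffixes.

Then $|Z_0|\le2(3c+1)+2km=z$. Put $R=W\setminus(A^+\cup A^-\cup Z_0)$. All vertices of $R$ are solid. A vertex outside $R\cup Z_0$ lies in $A^+$, in $A^-$, or in a prefix or suffix, and in each case it is not mixed on $R$. Observation 2 gives $\rho(R)\le z+1$.

We have $|K\setminus W|\le z+2$. Initially this holds because there are only $2k$ terminals. Later it follows by induction from the lemma for the preceding moment, as a step removes one vertex from $W$. Therefore
$$|K\cap R|\ \ge\ w-(z+2)-2w/3-z\ >\ z+1 .$$
Since $K$ is well-linked, $|K\setminus R|\le z+1$. ∎

**Lemma 10.** *Let $u,v$ be solid, possibly equal, and let $Z\subseteq W$ with $|Z|\le c$. Then $D[W\setminus Z]$ contains a path from $N^+(u)$ to $N^-(v)$.*

*Proof.* Within $D[W\setminus Z]$, let $A$ be the set of vertices reachable from an out-neighbour of $u$. Let $A'$ be the set of vertices that can reach an in-neighbour of $v$. As $u$ and $v$ are solid, each of $A,A'$ contains more than $w/3$ vertices of $K$.

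Suppose that $A\cap A'=\emptyset$, and take $R$ from Lemma 9. A vertex that is mixed on $A\cap R$ either lies outside $R$ and is mixed on $R$, or lies in $R\setminus A$ and hence in $Z$. So $\rho(A\cap R)\le z+c+1$. However, $A\cap R$ and its complement each contain more than $w/3-z-1\ge z+c+1$ vertices of $K$. This contradicts well-linkedness. ∎

**Lemma 11.** *Let $b$ be enclosed. Every in-neighbour of $b$ in $D$ has at least $m$ solid out-neighbours, and every out-neighbour of $b$ has at least $m$ solid in-neighbours. Moreover, $b\in C(W)$.*

*Proof.* Take $R$ from Lemma 9, and let $x\to b$. If $x$ is not out-poor, it has at least $\theta-(z+1)=m$ out-neighbours in $R$.

Otherwise $x\in X_b$. From the vertices $b'$ with $b\Rightarrow b'$, discard those outside $R$ and those in $N^+(x)$. More than $d-2\theta=\theta(\theta-1)$ remain. For each remaining $b'$, the vertex $x$ has an out-neighbour $x'\in X_{b'}$. An out-poor vertex serves fewer than $\theta$ choices of $b'$, so we obtain at least $\theta-1=z+m$ distinct vertices $x'$.

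Each such $x'$ has an out-neighbour in $R$. It also has an in-neighbour in $R$, since it is out-poor and $|K\cap R|>\theta$. By Lemma 9, all but $z$ of these vertices belong to $R$. This proves the first assertion, and the second is symmetric.

The vertex $b$ has at least $\theta$ out-neighbours and at least $\theta$ in-neighbours in $K$, so it has one of each in $R$. Thus $b\in C(W)$ whenever $b\in W$. Initially $b\in W$, since $b$ is not a terminal. If $b$ is the first vertex of some $I_i$, then the last vertex of $F_i$ has at least $m$ solid out-neighbours, so $b$ is not moved to $F_i$. Symmetrically, it is never moved to a suffix. ∎

### 4.3 The Reduction Rule

We can now reroute a linkage without losing any of its vertices.

**Lemma 12.** *Let $b,b'$ be distinct enclosed vertices, and let $U$ be the vertex set of a linkage that contains at least one of them. There is a set $U^*\supseteq U\cup\{b,b'\}$ such that both $U^*$ and $U^*\setminus\{b\}$ are vertex sets of linkages.*

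*Proof.* Trim the linkage until no step applies, and write $C=C(W)$. By Lemma 11, $b,b'\in C$. Call $i$ *active* if $I_i\ne\emptyset$. At least one index is active, and we number the active indices $1,\dots,\ell$. Both ends of an active inner part lie in $C$, and hence so does the whole inner part. It follows that
$$U^*=(V\setminus W)\cup C$$
contains $U\cup\{b,b'\}$. Let $C'$ be either $C$ or $C\setminus\{b\}$. We construct a linkage with vertex set $(V\setminus W)\cup C'$.

First, $D[C']$ is strong. Every walk in $D[W]$ between solid vertices lies in $C$, so $D[C]$ is strong by Lemma 10. Consider a subpath $x\to b\to y$ in $D[C]$. By Lemma 11 there are solid vertices $u,v\ne b$ with $x\to u$ and $v\to y$. Lemma 10 with $Z=\{b\}$ connects $u$ to $v$ while avoiding $b$. Thus $D[C\setminus\{b\}]$ is strong too.

**Step 1: choosing special vertices.** For each active $i$, choose an out-neighbour in $C\setminus\{b\}$ of the last vertex of $F_i$. The first vertex of $I_i$ will do unless it is $b$, in which case Lemma 11 provides one. Symmetrically, choose an in-neighbour in $C\setminus\{b\}$ of the first vertex of $G_i$. Call these at most $2k$ vertices *anchors*.

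Let $F_i^*$ be the shortest final segment of $F_i$ with at least $m$ solid out-neighbours. Let $G_i^*$ be the shortest initial segment of $G_i$ with at least $m$ solid in-neighbours. Both exist because trimming has stopped. For $i\in[\ell]$ and $j\in[3]$, choose arcs
$$p_{ij}\to a_{ij}\qquad\text{and}\qquad e_{ij}\to q_{ij},\qquad\text{with }p_{ij}\in F_i^*,\ q_{ij}\in G_i^* .$$
We require the vertices $a_{ij},e_{ij}$ to be solid, pairwise distinct, and different from $b$ and the anchors. Each choice has to avoid at most $8k<m$ vertices, so this is possible.

Below, a *fresh* vertex is a solid vertex different from $b$ and from everything chosen so far. We choose at most $14k+22$ vertices of $W$ in total. There are at least $w-z-1$ solid vertices, so at least $m+64$ fresh ones are always available.

Suppose that $p_{ij}$ has a successor on $F_i$. By the minimality of $F_i^*$, this successor has fewer than $m$ solid out-neighbours. It therefore has a fresh in-neighbour, which we add to the anchors. Symmetrically, if $q_{ij}$ has a predecessor on $G_i$, we add a fresh out-neighbour of that predecessor to the anchors.

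Finally, choose a fresh vertex $h$ and, using Fact 1(b), three disjoint transitive sequences $v^j_0,\dots,v^j_6$ of fresh vertices, for $j\in[3]$. Let $Y$ consist of $b$ and all chosen vertices of $W$. Then $|Y|\le14k+23\le r^2$.

**Step 2: building three cycles.** For each $j\in[3]$, consider the cyclic sequence
$$h,\ a_{1j},\ v^j_1,\dots,v^j_5,\ e_{1j},\ a_{2j},\ e_{2j},\ \dots,\ a_{\ell j},\ e_{\ell j}.$$
Consecutive vertices among $v^j_1,\dots,v^j_5$ are joined by arcs. The three sequences contain $3(2\ell+2)\le r$ other consecutive pairs, all consisting of solid vertices.

For any solid $u,v$, Lemma 10 and Menger's theorem give at least $c+1-|Y|\ge125r^2$ disjoint paths from $N^+(u)$ to $N^-(v)$ in $D[W\setminus Y]$. By Lemma 4, we can join all the remaining consecutive pairs through disjoint paths in $D[W\setminus Y]$. This yields cycles $O_1,O_2,O_3$ in $D[C\setminus\{b\}]$ that pairwise share only $h$. They avoid the anchors and all vertices $v^j_0,v^j_6$.

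**Step 3: rerouting and absorbing.** Let $Q_j$ be the set of vertices on the subpaths of $O_j$ from $a_{ij}$ to $e_{ij}$, over all $i\in[\ell]$. By Lemma 5, we can fix $j$ such that $D[C'\setminus Q_j]$ is strong.

Replace each active $P_i$ by the path that follows $F_i$ up to $p_{ij}$, then $O_j$ from $a_{ij}$ to $e_{ij}$, and then $G_i$ from $q_{ij}$ onwards. Keep the inactive paths, which lie outside $W$. The result is a linkage whose first path contains $v^j_1\dots v^j_5$ as a subpath.

Let $H$ be the set of vertices of $(V\setminus W)\cup C'$ that this linkage misses. It consists of $C'\setminus Q_j$, the parts of the prefixes after $p_{ij}$, and the parts of the suffixes before $q_{ij}$. Each nonempty such part is a path with an arc from an anchor to its first vertex and an arc from its last vertex to an anchor. All anchors lie in $C'\setminus Q_j$, so $D[H]$ is strong. Also $v^j_0,v^j_6\in H$. Lemma 6 now lets us replace $v^j_1\dots v^j_5$ by a path with the same ends that additionally covers exactly $H$. ∎

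The rule itself follows at once.

**Theorem 13.** *Given a well-linked set of size $w$, one can find in polynomial time distinct non-terminal vertices $b,b'$ with the following property. If $\omega'(b')=\omega(b)+\omega(b')$, and $\omega'$ agrees with $\omega$ on all other vertices of $D-b$, then*
$$\operatorname{opt}(D,\omega)=\operatorname{opt}(D-b,\omega').$$

*Proof.* Take $b,b'$ from Lemma 8. A linkage that avoids both has the same value in the two instances.

Suppose that a linkage of $D$ with vertex set $U$ contains $b$ or $b'$. Lemma 12 gives a linkage of $D-b$ of value $\omega'(U^*\setminus\{b\})=\omega(U^*)\ge\omega(U)$.

Conversely, suppose that a linkage of $D-b$ with vertex set $U$ contains $b'$. Applying Lemma 12 in $D$ gives a linkage of value $\omega(U^*)\ge\omega(U\cup\{b\})=\omega'(U)$. ∎

## 5 A Fixed-Parameter Algorithm

### 5.1 Instances of Small Width

In general digraphs, a long path may have to cross a cut of small rank many times. Fact 1(d) lets us avoid this in semicomplete digraphs. We turn the resulting bound into an algorithm by the Myhill–Nerode method [7].

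Fix $q\ge1$. A *piece* is a possibly empty semicomplete digraph $L$ whose vertices carry labels from $[q]$. A *context* is a semicomplete digraph $Y$ with distinct vertices $s,t$ and an *attachment rule*. For each $y\in V(Y)$ and each label, this rule selects one or both arc directions between $y$ and the vertices with that label. Joining $L$ and $Y$ by the rule gives a semicomplete digraph $L\oplus Y$.

Two pieces $L,L'$ are *equivalent* if, for every context $Y$, either both or neither of $L\oplus Y$ and $L'\oplus Y$ have a Hamiltonian $s$–$t$ path.

Put $\tau=q^2+9^q$ and $\beta=(\tau+1)(q+1)$. The *signature* of $L$ is the set of sequences $((a_1,b_1),\dots,(a_j,b_j))$ with $0\le j\le\beta$ such that $V(L)$ can be partitioned into $j$ paths, the $i$-th of which starts with label $a_i$ and ends with label $b_i$.

**Lemma 14.** *Pieces with the same signature are equivalent.*

*Proof.* Suppose $L\oplus Y$ has a Hamiltonian $s$–$t$ path. A *segment* of such a path is a maximal subpath inside $L$ or inside $Y$. Choose the path $P$ with the fewest segments. It suffices to show that at most $\beta$ segments lie in $L$, since they can then be exchanged for corresponding paths in any piece with the same signature.

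The *class* of a vertex of $L$ is its label. The *class* of a vertex of $Y$ is its attachment to the labels, for which there are $3^q$ possibilities. Arcs between $L$ and $Y$ depend only on classes. Give each segment other than the first and the last a *type*, namely the pair of classes of its two ends. There are at most $\tau$ types. Mark one segment of each type that occurs.

The unmarked segments form at most $\tau+1$ consecutive stretches. If more than $\beta$ segments lie in $L$, some stretch contains $q+1$ of them. Two of these, say $I$ and a later one $I'$, end with the same label. Remove all segments after $I$ up to and including $I'$. The last vertex of $I$ has an arc to the vertex that followed $I'$, so we still have an $s$–$t$ path.

Using Fact 1(d), merge each removed segment into the marked segment of its type. Merging preserves types, so consecutive segments remain joined by arcs. We obtain a Hamiltonian $s$–$t$ path with fewer segments, a contradiction. ∎

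**Theorem 15.** *Given a decomposition of width at most $w$, one can compute $\operatorname{opt}(D,\omega)$ in time $g(k,w)\cdot n^{O(1)}$ for a computable function $g$.*

*Proof.* Let $T$ be the set of terminals, and let $q=3^{w+2k}$. For each node $X$, label the vertices of $X\setminus T$ so that two get the same label exactly when they have the same in- and out-neighbours in $(V\setminus X)\cup T$. By Observation 2(b), $q$ labels suffice. For $S\subseteq X\setminus T$, let $L_X(S)$ be $D[S]$ with these labels.

Let $X$ have children $X_1,X_2$. The labels at the children determine the arcs between $X_1\setminus T$ and $X_2\setminus T$, as well as the labels at $X$. Extend these rules arbitrarily to unused labels. This defines an operation $\otimes_X$ on pieces such that
$$L_X(S)=L_{X_1}(S\cap X_1)\otimes_X L_{X_2}(S\cap X_2).$$
The operation respects equivalence in each argument, because the other argument together with a context is again a context.

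The algorithm maintains a dictionary of pieces with distinct signatures. To compute $\operatorname{rep}(L)$, it finds the signature of $L$ by brute force and returns the dictionary entry with that signature, inserting $L$ if there is none.

Define the *state* of $S\subseteq X\setminus T$ at $X$ recursively. At a leaf it is $\operatorname{rep}(L_X(S))$. At any other node it is $\operatorname{rep}(L_1\otimes_X L_2)$, where $L_i$ is the state of $S\cap X_i$ at $X_i$. By Lemma 14 and induction, the state of $S$ is equivalent to $L_X(S)$.

For each node $X$ and each $k$-tuple of states, we store the largest value of $\omega(S_1\cup\dots\cup S_k)$ over disjoint sets $S_1,\dots,S_k\subseteq X\setminus T$ with those states. A leaf has at most $k+1$ choices of these sets. The table of any other node is obtained by combining all pairs of entries from its children.

At the root, let $Y_i$ be the context $D[\{s_i,t_i\}]$, attached according to the root labels. Then $L_V(S)\oplus Y_i=D[S\cup\{s_i,t_i\}]$. Accept a tuple $(L_1,\dots,L_k)$ if each $L_i\oplus Y_i$ has a Hamiltonian $s_i$–$t_i$ path, which we test by brute force. The largest accepted entry plus $\omega(T)$ is $\operatorname{opt}(D,\omega)$. If no tuple is accepted, there is no linkage.

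There are at most $N=2^{(q^2+1)^\beta}$ signatures. A new dictionary entry either has at most one vertex or is built from two earlier entries. Hence every entry has at most $2^N$ vertices. All table sizes and brute-force computations are thus bounded by a computable function of $k$ and $w$. ∎

### 5.2 Longest Paths and Cycles

Combining the reduction rule with the dynamic program gives the main result.

**Theorem 16.** *Longest Linkage is fixed-parameter tractable in $k$.*

*Proof.* Start with all multiplicities equal to $1$, and let $w=O(k^4)$ be as in Section 4. Run the algorithm of Lemma 3. If it returns a well-linked set, apply Theorem 13 and repeat on the smaller instance. After at most $n$ rounds we obtain a decomposition of width at most $w$, and Theorem 15 yields the optimum.

To construct an optimal linkage in the original digraph, consider the first arc of $P_1$. If it leads to $t_1$, what remains is an instance on $D-\{s_1,t_1\}$ with $k-1$ pairs. If it leads to a non-terminal $v$, what remains is an instance on $D-s_1$ with $v$ in place of $s_1$. Computing the optimum for each possibility identifies a correct first arc. Repeating this finds all paths with $O(n^2)$ computations of optima. ∎

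The case $k=1$ proves the first conjecture.

**Corollary 17.** *Longest Prescribed Path can be solved in polynomial time.*

The second conjecture follows from a more general statement.

**Corollary 18.** *A longest cycle in a digraph $G$ can be found in time $f(p)\cdot n^{O(1)}$, where $p$ is the least number of vertices whose deletion makes $G$ semicomplete. Consequently, given arc sets $E_1,E_0$ of a semicomplete digraph, finding a Hamiltonian cycle that contains $E_1$ and avoids $E_0$ is fixed-parameter tractable in $|E_1|+|E_0|$.*

*Proof.* Let $A$ be the union of a maximal family of disjoint non-adjacent pairs of vertices. Then $|A|\le2p$ and $G-A$ is semicomplete. Cycles avoiding $A$ are handled by applying Fact 1(c) to a largest strong component of $G-A$.

For the other cycles, try every cyclic sequence $a_1,\dots,a_\ell$ of distinct vertices of $A$, with $a_{\ell+1}=a_1$. Add terminals $s_i,t_i$ to $G-A$. Give $s_i$ the out-neighbours of $a_i$ outside $A$, and give $t_i$ the in-neighbours of $a_{i+1}$ outside $A$. Add $s_i\to t_i$ if $a_i\to a_{i+1}$ in $G$. Join every pair that is still non-adjacent by an arc entering some $s_i$ or leaving some $t_i$; no linkage can use such an arc.

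The resulting digraph is semicomplete. Its linkages on $N+\ell$ vertices correspond to the cycles of $G$ on $N$ vertices that meet $A$ exactly in the chosen sequence. Theorem 16 applies.

For the second statement, delete $E_0$ and, for each arc $u\to v$ of $E_1$, delete all other arcs leaving $u$. The Hamiltonian cycles of the new digraph are exactly the ones sought. Deleting the tails of the arcs in $E_0\cup E_1$ makes it semicomplete. ∎

## 6 Concluding Remarks and Discussion

Our algorithm is a classification result. The width bound is polynomial in $k$, but the dynamic program contributes a tower of exponentials of constant height, and the constants are impractical even for $k=1$. A direct algorithm for Longest Prescribed Path would be of interest, as would a running time of $2^{k^{O(1)}}n^{O(1)}$ for Longest Linkage.

Lemma 12 preserves the covered vertices but may move them from one path to another. It therefore does not handle a separate length requirement for each path. It also relies on Camion's theorem, which can fail after the deletion of a few arcs. A version that tolerates a bounded number of missing arcs at each vertex would be a natural step towards an algorithm for arc-disjoint Hamiltonian cycles in tournaments.
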